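\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{conv}[thrm]{Convention}

\begin{document}

\begin{abstract}
We prove a Schur theorem for almost K\"ahler manifolds of dimension at least eight: if the sectional curvature lies between $-4\kappa$ and $-\kappa$ for a positive function $\kappa$, then $\kappa$ is constant. We also show that such a manifold is K\"ahler and locally complex hyperbolic, unless its Nijenhuis tensor is of an exceptional algebraic type on some open set. Neither compactness nor completeness is assumed.
\end{abstract}

\title{Quarter-pinched almost K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
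\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

An almost K\"ahler manifold is an almost Hermitian manifold $(M,g,J)$ whose fundamental form is closed. A basic problem is to decide which Riemannian metrics carry such a structure, see the survey \cite{AD}. In negative curvature the problem is delicate even locally. Constant negative curvature was excluded by Olszak \cite{Ol} in dimension at least eight, and much later in dimensions four and six \cite{OS,Ar}. Nagy \cite{N2} showed that an almost K\"ahler structure on a complex hyperbolic manifold is K\"ahler if it commutes with the given complex structure.

These metrics belong to the class of \emph{pointwise quarter-pinched} metrics, for which
\begin{equation}\label{pinch}
-4\kappa\le \mathrm{sec}\le-\kappa
\end{equation}
with a positive function $\kappa$. The K\"ahler members of this class are well understood. By an inequality of Berger \cite{Be}, the holomorphic sectional curvature of a K\"ahler metric satisfying \eqref{pinch} in dimension at least four equals $-4\kappa$, and the K\"ahler form of Schur's theorem then makes $\kappa$ constant. Hern\'andez \cite{He} and Yau and Zheng \cite{YZ} extended this rigidity to arbitrary metrics satisfying \eqref{pinch} on compact K\"ahler manifolds. For positive quarter-pinching the almost K\"ahler case brings nothing new, since non-negative isotropic curvature forces integrability \cite{HL}.

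It is natural to ask whether the two conclusions, the constancy of $\kappa$ and the complex hyperbolic geometry, survive under \eqref{pinch} when $J$ is not assumed integrable. Our main result settles the first question in dimension at least eight.

\begin{thrm}\label{t:main}
Let $(M,g,J)$ be a connected almost K\"ahler manifold of dimension $2m\ge8$ satisfying \eqref{pinch}. Then $\kappa$ is constant, and both bounds in \eqref{pinch} are attained at every point.
\end{thrm}

That the bounds are attained is a quick consequence of an identity of Gray \cite{Gr} and a dimension count in the spirit of \cite{Ol}. The substance of the theorem is the constancy of $\kappa$, which does not follow from attainment. For example, the conformally flat metric $dt^2+t^{-2/3}g_{\mathbb R^{2m-1}}$ satisfies \eqref{pinch} with $\kappa=1/(9t^2)$ and attains both bounds everywhere.

The difficulty is that we know the curvature only on certain four dimensional subspaces of the tangent spaces. These need not form a smooth distribution, and the second Bianchi identity involves unknown curvature components normal to them. We use Sard's theorem to move the subspaces to first order, and the almost K\"ahler condition to move them holomorphically. The Bianchi identity then places their first variation in the kernel of a non-negative Hessian, which removes the unknown terms. The zero set of the isotropic curvature also governs the borderline case in the work of Brendle and Schoen \cite{BS}, where it is studied with the Ricci flow.

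The rest of the paper concerns the second question. In Section~\ref{s:inv} we show that $M$ is complex hyperbolic as soon as its curvature tensor is $J$-invariant, see Theorem~\ref{t:inv}. In Section~\ref{s:nij} we verify this condition when the Nijenhuis tensor is not exceptional in the sense of Definition~\ref{d:exc}. This covers all Nijenhuis tensors whose image has real codimension at least four and, for $m\ge5$, the generic ones. We do not prove integrability for exceptional Nijenhuis tensors, so the second question is answered only in part.

\begin{conv}
We use the following notation.
\begin{enumerate}[a)]
\item Tensors are extended complex linearly, $V=T^{1,0}M$ and $|Z|^2=g(Z,\bar Z)$. A unitary basis of $V$ is denoted by $e_1,\dots,e_m$.
\item $\nabla$ is the Levi-Civita connection, $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,U)=g(R(X,Y)Z,U)$.
\item For a real plane $\sigma$ with orthonormal basis $X,Y$ we put $k(\sigma)=R(X,Y,X,Y)$. Thus $k=-\mathrm{sec}$, and \eqref{pinch} reads $\kappa\le k\le4\kappa$.
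\item For an endomorphism $\Lambda$ and a covariant tensor $S$, we let $\Lambda*S$ be the sum of the tensors obtained by inserting $\Lambda$ in one argument of $S$ at a time.
\end{enumerate}
\end{conv}

\section{Preliminaries}

We recall the facts that we need about the canonical Hermitian connection, see \cite{AD,Gr,N1} for further details.

\subsection{The torsion of the canonical connection}
Write $\nabla=D+\eta$, where $D$ preserves $V$ and $\bar V$ and each $\eta_X$ interchanges them. Then $Dg=0$ and $DJ=0$. Put
\[
A(X,Z,W)=g(\eta_XZ,W),\qquad Z,W\in V .
\]
This tensor is skew-symmetric in $Z,W$. The fundamental form is closed exactly when
\begin{equation}\label{ak}
A(\bar U,Z,W)=0,\qquad A(U,Z,W)+A(Z,W,U)+A(W,U,Z)=0
\end{equation}
for all $U,Z,W\in V$. We therefore regard $A$ as a trilinear form on $V$. By \eqref{ak}, the torsion $T(X,Y)=\eta_YX-\eta_XY$ of $D$ satisfies
\begin{equation}\label{tor}
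T(Z,\bar W)=0,\qquad N(Z,W):=T(\bar Z,\bar W)=\sum_l\overline{A(e_l,Z,W)}\,e_l .
\end{equation}
Up to a constant factor, $N(Z,W)$ is the value of the Nijenhuis tensor on $\bar Z,\bar W$. The structure is K\"ahler if and only if $A=0$.

We denote by $\mathcal D\subset V$ the span of the vectors $N(Z,W)$ and call its dimension the \emph{rank} of $A$. The orthogonal complement of $\mathcal D$ consists of those $U$ for which $A(U,\cdot,\cdot)=0$.

\subsection{The curvature of the canonical connection}
The curvatures of $\nabla$ and $D$ are related by
\begin{equation}\label{RD}
R(X,Y)=R^D(X,Y)+[\eta_X,\eta_Y]+(D_X\eta)_Y-(D_Y\eta)_X+\eta_{T(X,Y)} .
\end{equation}
The first two terms preserve $V$ and the others map it to $\bar V$. For $U,Y,Z,W\in V$ we obtain
\begin{align}
R(Z,W,\bar Z,\bar W)&=|N(Z,W)|^2,\label{gray}\\
R(\bar Y,U,Z,W)&=(D_{\bar Y}A)(U,Z,W).\label{dbar}
\end{align}
Equation \eqref{gray} is Gray's identity. Moreover, $g([\eta_Z,\eta_{\bar Z}]W,\bar W)=|A(Z,W,\cdot)|^2$. Hence \eqref{RD}, \eqref{gray} and the first Bianchi identity give
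\begin{equation}\label{bisec}
g(R^D(Z,\bar Z)W,\bar W)=|N(Z,W)|^2-|A(Z,W,\cdot)|^2-R(Z,\bar W,\bar Z,W).
\end{equation}

\subsection{Curvature tensors on $\mathbb C^2$}
The $U(2)$-invariant algebraic curvature tensors on $\mathbb R^4=\mathbb C^2$ are spanned by
\begin{align*}
R_0(X,Y)Z&=g(X,Z)Y-g(Y,Z)X,\\
R_1(X,Y)Z&=R_0(X,Y)Z+g(JX,Z)JY-g(JY,Z)JX+2g(JX,Y)JZ,
\end{align*}
see \cite{TV}. We call a real plane in $\mathbb C^2$ \emph{special} if it is a complex line or is totally real, that is, orthogonal to its image under $J$. The group $U(2)$ is transitive on each of these two families. For $R_0$ we have $k=1$. For $R_1$ we have $k=4$ on complex lines and $k=1$ on totally real planes, and $R_1(Z,W)=0$ when $Z,W$ are of type $(1,0)$.

For an arbitrary curvature tensor $R$ on $\mathbb C^2$, let $k_r$ and $k_c$ be the averages of $k$ over the totally real planes and over the complex lines. If $Z,W$ is a unitary basis of the $(1,0)$-vectors, then
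\begin{equation}\label{avg}
3R(Z,W,\bar Z,\bar W)=4k_r-k_c .
\end{equation}
Indeed, both sides are $U(2)$-invariant linear functions of $R$, and they agree on $R_0$ and $R_1$. This is the form of Berger's inequality that we shall use.

\section{Proof of Theorem~\ref{t:main}}

Throughout this section $M$ satisfies the assumptions of Theorem~\ref{t:main}. We first find subspaces on which the curvature is complex hyperbolic. The main step is Lemma~\ref{l:main}, which computes the components of $\nabla R$ needed in the second Bianchi identity.

Let $\mathcal O$ be the bundle of linear isometric embeddings $u:\mathbb R^4=\mathbb C^2\to T_xM$, not necessarily complex linear. We use $u$ to carry $R_0$, $R_1$ and the special planes to $\Pi=u(\mathbb C^2)$. A curvature tensor $S$ on $T_xM$ is \emph{adapted} to $u$ if there are numbers $a,b$ such that
\[
S(X,Y)Z=aR_0(X,Y)Z+bR_1(X,Y)Z,\qquad X,Y,Z\in\Pi .
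\]
In particular, an adapted tensor satisfies $S(\Pi,\Pi,\Pi,\Pi^\perp)=0$.

\begin{lemma}\label{l:adapt}
If every special plane of $\Pi$ is a critical point of the sectional curvature of $S$ on the Grassmannian of planes in $T_xM$, then $S$ is adapted to $u$.
\end{lemma}

\begin{proof}
The sectional curvature is constant on each of the two connected families of special planes. Choose $a,b$ so that $aR_0+bR_1$ takes the same two values, and consider $S'=S-aR_0-bR_1$ as a trilinear map from $\Pi$ to $T_xM$. If $X,Y$ is an orthonormal basis of a critical plane, then $S(X,Y)X$ is proportional to $Y$. Hence $S'(X,Y)X=0$ when $X,Y$ span a special plane. For fixed $X$, such vectors $Y$ span $\Pi$ together with $X$. So $S'(X,Y)X=0$ for all $X,Y\in\Pi$. Thus $S'$ is totally skew-symmetric, and it vanishes by the first Bianchi identity.
\end{proof}

Fix a unitary basis of the $(1,0)$-vectors of $\mathbb C^2$ and let $Z,W$ be its image under $u$. Define
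\[
f(u)=3R(Z,W,\bar Z,\bar W),\qquad u\in\mathcal O .
\]
By \eqref{avg}, $f(u)$ is the average of $4k(\sigma)-k(\tau)$ over the totally real planes $\sigma$ and the complex lines $\tau$ of $\Pi$. All these numbers are non-negative by \eqref{pinch}. If $f(u)=0$, they all vanish, so $k(\sigma)=\kappa$ and $k(\tau)=4\kappa$. The special planes are then extremal, and Lemma~\ref{l:adapt} gives
\begin{equation}\label{CH}
R(X,Y)X'=\kappa R_1(X,Y)X',\qquad R(Z,W)X=0,\qquad X,Y,X'\in\Pi\otimes\mathbb C .
\end{equation}

\begin{dfn}
A complex two dimensional subspace $P\subset V_x$ is a \emph{null plane} if $A(\cdot,Z,W)=0$ for all $Z,W\in P$.
\end{dfn}

The null planes form the intersection of the Grassmannian $Gr(2,V_x)$, in its Pl\"ucker embedding, with a linear subspace of codimension at most $m$. Since $\dim Gr(2,V_x)=2m-4\ge m$, null planes exist at every point. A unitary basis $Z,W$ of a null plane $P$ determines a complex linear $u\in\mathcal O$ with $\Pi\otimes\mathbb C=P\oplus\bar P$. By \eqref{gray} we have $f(u)=0$, so \eqref{CH} holds.

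The next lemma says that we may differentiate the property of being adapted along any curve on which $f$ vanishes to second order. For a linear map $h:\Pi\to\Pi^\perp$, let $\Lambda_h$ be the skew-symmetric endomorphism of $T_xM$ equal to $h$ on $\Pi$ and to $-h^t$ on $\Pi^\perp$.

\begin{lemma}\label{l:hess}
Let $u(t)$ be a curve in $\mathcal O$ over a curve $x(t)$ with initial velocity $E$. Suppose that $f(u(t))=O(t^3)$ and that $\nabla_tu=h\circ u$ at $t=0$ for some $h:\Pi\to\Pi^\perp$. Then $\nabla_ER+\Lambda_h*R$ is adapted to $u(0)$.
\end{lemma}

\begin{proof}
Choose isometries $\Phi_t:T_{x(0)}M\to T_{x(t)}M$ with $\Phi_0=\mathrm{id}$, $\Phi_tu(0)=u(t)$ and $\nabla_t\Phi=\Lambda_h$ at $t=0$. The derivative of $\Phi_t^*R$ at $t=0$ is $S=\nabla_ER+\Lambda_h*R$. The function
\[
\varphi(t,\sigma,\tau)=4k(\Phi_t\sigma)-k(\Phi_t\tau)
\]
is non-negative for all planes $\sigma,\tau$ in $T_{x(0)}M$.

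Let $\sigma\subset\Pi$ be totally real and $\tau\subset\Pi$ complex. Then $\varphi(0,\sigma,\tau)=0$, so the Hessian of $\varphi$ at this point is non-negative. The average of $\partial_t^2\varphi(0,\sigma,\tau)$ over all such pairs is the second derivative of $f(u(t))$, which is zero. Hence $\partial_t^2\varphi(0,\sigma,\tau)=0$ for each pair. A null vector of a non-negative quadratic form lies in its kernel, so the mixed derivatives of $\varphi$ in $t,\sigma$ and in $t,\tau$ vanish. This means that $\sigma$ and $\tau$ are critical for the sectional curvature of $S$, and Lemma~\ref{l:adapt} applies.
\end{proof}

Such curves are supplied by the following form of Sard's theorem, which requires no regularity of the zero set.

\begin{lemma}\label{l:sard}
Let $\pi:\mathcal G\to M$ be a fibre bundle and $s$ a smooth section of a vector bundle over $\mathcal G$. For almost every $x\in M$ we have $ds(T_p\mathcal G)=ds(\ker d\pi_p)$ at every zero $p$ of $s$ over $x$.
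\end{lemma}

\begin{proof}
It suffices to work in each of countably many trivializations, where $s=(s_1,\dots,s_n)$ is real valued. Suppose that the equality fails at a zero $p$, and let $r$ be the rank of $ds$ on $\ker d\pi_p$. Then some $r+1$ components of $s$ have independent differentials at $p$. The set where these components vanish and have independent differentials is a submanifold $\Sigma$ of codimension $r+1$. Their differentials have rank at most $r$ on $\ker d\pi_p$, so $T_p\Sigma+\ker d\pi_p\ne T_p\mathcal G$. Thus $\pi(p)$ is a critical value of $\pi|_\Sigma$. There are finitely many choices of $\Sigma$ in each trivialization, and Sard's theorem completes the proof.
\end{proof}

\begin{lemma}\label{l:main}
For almost every $x\in M$ and every null plane $P\subset V_x$, with associated real subspace $\Pi$, the following hold.
\begin{enumerate}[a)]
\item For each $E\in T_xM$, the restriction of the four-linear form $\nabla_ER$ to $\Pi$ is a linear combination of $R_0$ and $R_1$.
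\item For each $E\in\Pi$ we have $(\nabla_ER)(\Pi,\Pi,\Pi,\Pi^\perp)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G\subset\mathcal O$ be the bundle of unitary pairs $(Z,W)$ in $V$, and put $s(Z,W)=A(\cdot,Z,W)$. By \eqref{gray}, $f=3|s|^2$ on $\mathcal G$. Let $x$ satisfy the conclusion of Lemma~\ref{l:sard}. Let $Z,W$ be a unitary basis of $P$, and let $P'$ be the orthogonal complement of $P$ in $V_x$.

Consider a curve in $\mathcal G$ through $(Z,W)$ whose projection has initial velocity $E$, and along which $D_tZ=bZ$, $D_tW=bW$ at $t=0$ for some $b\in\mathrm{Hom}_{\mathbb C}(P,P')$. The derivative of $s$ along it is
\begin{equation}\label{ds}
(D_EA)(\cdot,Z,W)+A(\cdot,bZ,W)+A(\cdot,Z,bW).
\end{equation}
Variations of $Z,W$ inside $P$ do not change $s$. By the choice of $x$, we can therefore find $b=b_E$, depending real linearly on $E\in T_xM$, such that \eqref{ds} vanishes.

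For $Y\in P$, equations \eqref{dbar} and \eqref{CH} give
\[
(D_{\bar Y}A)(\cdot,Z,W)=R(Z,W,\bar Y,\cdot)=0 .
\]
So for $E\in\Pi$ the first term of \eqref{ds} is a complex linear function of $E^{1,0}$. The remaining terms are complex linear in $b$. Hence we may, and do, choose $b_E$ to be complex linear in $E^{1,0}$ for $E\in\Pi$.

Since $P$ is null, $\eta_EY$ is orthogonal to $\Pi$ for $Y\in P$. Thus our curve satisfies $\nabla_tu=h_E\circ u$ at $t=0$, where $h_E:\Pi\to\Pi^\perp$ is the real map determined by
\[
h_EY=b_EY+\eta_EY,\qquad Y\in P .
\]
Extend $E\mapsto h_E$ complex linearly. The choice of $b_E$ and \eqref{ak} give
\begin{equation}\label{type}
h_{\bar X}Y=0,\qquad h_X\bar Y=0,\qquad X,Y\in P .
\end{equation}
Along the curve we have $f=3|s|^2=O(t^4)$. By Lemma~\ref{l:hess},
\begin{equation}\label{SE}
\nabla_ER+\Lambda_{h_E}*R\quad\text{is adapted to $u$ for every }E\in T_xM .
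\end{equation}
Since $R(\Pi,\Pi,\Pi,\Pi^\perp)=0$, the tensor $\Lambda_{h_E}*R$ restricts to zero on $\Pi$. This proves a).

To prove b), let $X,Y\in P$ and $U\in\Pi^\perp\otimes\mathbb C$. The second Bianchi identity reads
\begin{equation}\label{bianchi}
(\nabla_XR)(Z,W,\bar Y,U)-(\nabla_{\bar Y}R)(Z,W,X,U)+(\nabla_UR)(Z,W,X,\bar Y)=0 .
\end{equation}
The third term vanishes by a), because $R_0$ and $R_1$ are $J$-invariant. We compute the other two from \eqref{SE}. In both, the contribution obtained by applying $\Lambda$ to $U$ is zero by the second equation in \eqref{CH}. In view of \eqref{type}, the second term of \eqref{bianchi} then vanishes, and the first gives
\begin{equation}\label{ker}
R(h_XZ,W,\bar Y,U)+R(Z,h_XW,\bar Y,U)=0 .
\end{equation}
Regard $R$ as a symmetric bilinear form on bivectors and put $\delta=h_XZ\wedge W+Z\wedge h_XW$. The bivector $\bar\delta$ is a sum of terms of the form $\bar Y\wedge U$, so \eqref{ker} yields
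\begin{equation}\label{delta}
R(\delta,\bar\delta)=0 .
\end{equation}

Now put $E=X+\bar X$ and consider the curve $v(t)=\exp(t\Lambda_{h_E})\circ u$ in the fibre of $\mathcal O$ over $x$. By \eqref{type}, $h_E=h_X$ on $P$. In the expansion of $f(v(t))$ to second order, the linear terms and the terms containing $\Lambda_{h_E}^2$ vanish by \eqref{CH}. Hence
\[
\tfrac13f(v(t))=t^2\Big[R(\delta,\bar\delta)+2\,\mathrm{Re}\,R(h_XZ,h_XW,\bar Z,\bar W)\Big]+O(t^3).
\]
The bracket is non-negative for every $X\in P$, since $f\ge0$. Its first term is zero by \eqref{delta}, and its second term changes sign when $X$ is replaced by $iX$. So the bracket vanishes.

Applying Lemma~\ref{l:hess} to $v(t)$, whose projection to $M$ is constant, we find that $\Lambda_{h_E}*R$ is adapted to $u$. By \eqref{SE}, so is $\nabla_ER$. Every $E\in\Pi$ has the form $X+\bar X$, and b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
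Null planes exist at every point, so both bounds are attained by \eqref{CH}. In particular, $\kappa(x)$ is the minimum of the smooth function $k$ over the planes of $T_xM$. Thus $\kappa$ is locally Lipschitz, and it suffices to show that $d\kappa=0$ almost everywhere.

Let $x$ be a point where $\kappa$ is differentiable and Lemma~\ref{l:main} holds. Choose a null plane at $x$ and a unit vector $X\in\Pi$, and put $Y=JX$. Under parallel transport of $X,Y$ along any curve, $4\kappa-R(X,Y,X,Y)$ is non-negative and vanishes at $x$. Differentiating and using the second Bianchi identity, we get
\begin{equation}\label{dk}
4\,d\kappa(E)=(\nabla_ER)(X,Y,X,Y)=(\nabla_YR)(X,Y,X,E)-(\nabla_XR)(X,Y,Y,E).
\end{equation}
If $E\in\Pi^\perp$, the right-hand side vanishes by Lemma~\ref{l:main}~b). If $E\in\Pi$, we choose $X$ orthogonal to $E$ and $JE$. For $j=0,1$ the vectors $R_j(X,Y)X$ and $R_j(X,Y)Y$ lie in the span of $X,Y$, so the right-hand side of \eqref{dk} vanishes by Lemma~\ref{l:main}~a). Hence $d\kappa=0$ at $x$.
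\end{proof}

The theorem gives a local obstruction which involves only the metric.

\begin{cor}
Let $g$ be a pointwise quarter-pinched metric of negative curvature on a connected manifold of dimension $2m\ge8$. If the pointwise maximum or the pointwise minimum of its sectional curvature is not constant, then $g$ admits no compatible symplectic form.
\end{cor}

\section{A characterization based on $J$-invariant curvature}\label{s:inv}

In this section we characterize the complex hyperbolic metrics among those of Theorem~\ref{t:main}. We use the known fact that \eqref{pinch} implies non-positive complex sectional curvature \cite{He,YZ}. With our conventions this means that
\begin{equation}\label{csc}
R(X,Y,\bar X,\bar Y)\ge0,\qquad X,Y\in TM\otimes\mathbb C .
\end{equation}

\begin{thrm}\label{t:inv}
Let $M$ satisfy the assumptions of Theorem~\ref{t:main}. The following are equivalent:
\begin{enumerate}[a)]
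\item $M$ is K\"ahler with constant holomorphic sectional curvature $-4\kappa$;
\item the holomorphic sectional curvature is pointwise constant;
\item $R(J\cdot,J\cdot,J\cdot,J\cdot)=R$.
\end{enumerate}
\end{thrm}

\begin{proof}
Clearly a) implies b). Assume b). By \eqref{CH}, $k=4\kappa$ on some complex line at each point, hence on all of them. So every complex line is a maximum of $k$, and $R(Z,\bar Z)Z$ is proportional to $Z$ for all $Z\in V$. In particular $R(\bar Z,Z,Z,U)=0$ for $U\in V$. Polarization gives $R(\bar Y,Z,Z,U)=0$ for all $Y\in V$. Thus $R(\bar Y,\cdot,\cdot,\cdot)$ is totally skew-symmetric on $V$, and it vanishes there by the first Bianchi identity. The vanishing of these components and their conjugates is condition c).

Assume c). Equations \eqref{RD} and \eqref{dbar} give $R^D(\bar Z,\bar W)=0$ and $D_{\bar Z}A=0$ for all $Z,W\in V$. The Ricci identity
\[
D^2_{\bar Z,\bar W}A-D^2_{\bar W,\bar Z}A=R^D(\bar Z,\bar W)A-D_{N(Z,W)}A
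\]
now shows that $A$ is $D$-parallel along $\mathcal D\oplus\bar{\mathcal D}$.

Suppose that $A\not\equiv0$, and restrict to an open set where its rank is constant and positive. There $\mathcal D$ is parallel along $\mathcal D\oplus\bar{\mathcal D}$, being determined by $A$ and $g$. For a section $Z$ of $\mathcal D$, \eqref{tor} gives $[Z,\bar Z]=D_Z\bar Z-D_{\bar Z}Z\in\mathcal D\oplus\bar{\mathcal D}$. Hence $R^D(Z,\bar Z)$ annihilates $A$. These consequences of c) are due to Nagy \cite{N1}.

Let $Z_a$ be a unitary basis of $\mathcal D$. The Hermitian endomorphism $\zeta=\sum_aR^D(Z_a,\bar Z_a)$ of $V$ does not depend on the basis and satisfies $\zeta*A=0$. For $W\in V$ we have
\[
\sum_a|N(Z_a,W)|^2\le\sum_{j,l}|A(e_l,e_j,W)|^2=\sum_a|A(Z_a,W,\cdot)|^2,
\]
since $A(U,\cdot,\cdot)=0$ for $U$ orthogonal to $\mathcal D$. By \eqref{bisec} and \eqref{csc},
\[
g(\zeta W,\bar W)\le-\sum_aR(Z_a,\bar W,\bar Z_a,W)\le0 .
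\]
If $W\in\mathcal D$ is a unit vector, we may take $Z_1=W$. The first summand is then the value of $k$ on a complex line, so $g(\zeta W,\bar W)\le-\kappa$.

Take the Hermitian product of $\zeta*A=0$ with $A$. The insertions of $\zeta$ in the second and third arguments give non-positive contributions, because $\zeta\le0$. Therefore
\[
0\le\sum_{i,j}g\big(\zeta N(e_i,e_j),\overline{N(e_i,e_j)}\big)\le-\kappa\sum_{i,j}|N(e_i,e_j)|^2<0,
\]
a contradiction. Hence $A=0$. Every plane in $V$ is then null, and a) follows from \eqref{CH} and Theorem~\ref{t:main}.
\end{proof}

\section{The Nijenhuis tensor of a quarter-pinched manifold}\label{s:nij}

For most algebraic types of $A$, condition b) of Theorem~\ref{t:inv} holds automatically. Fix a complex vector space $V$ of dimension $m\ge4$. Let $\mathcal A\subset V^*\otimes\Lambda^2V^*$ be the space of tensors satisfying the cyclic identity in \eqref{ak}. For $A\in\mathcal A$, the union $\mathcal Y_A$ of the null planes of $A$ is an algebraic cone in $V$.

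\begin{dfn}\label{d:exc}
A tensor $A\in\mathcal A$ is \emph{exceptional} if each irreducible component of $\mathcal Y_A$ lies in the zero set of some non-zero quadratic form on $V$.
\end{dfn}

\begin{thrm}\label{t:nij}
Let $M$ satisfy the assumptions of Theorem~\ref{t:main}. If $A$ is not exceptional on a dense subset of $M$, then $M$ is K\"ahler with constant holomorphic sectional curvature $-4\kappa$.
\end{thrm}

\begin{proof}
At a point where $A$ is not exceptional, choose an irreducible component $\mathcal Y$ of $\mathcal Y_A$ lying on no quadric. Consider the polynomial of bidegree $(2,2)$
\[
F(Z,\bar W)=R(Z,\bar W,Z,\bar W)+4\kappa\,g(Z,\bar W)^2 .
\]
For a unit vector $Z$, the number $F(Z,\bar Z)$ is the value of $4\kappa-k$ on the corresponding complex line. By \eqref{CH}, $F(Z,\bar Z)=0$ for $Z\in\mathcal Y$.

The pairs $(Z,\bar Z)$ with $Z$ a smooth point of $\mathcal Y$ form a totally real submanifold of maximal dimension in the irreducible variety $\mathcal Y\times\bar{\mathcal Y}$. Hence $F$ vanishes on this variety. As $\mathcal Y$ lies on no quadric, we conclude, one variable at a time, that $F=0$. By continuity $k=4\kappa$ on all complex lines of $M$, and Theorem~\ref{t:inv} applies.
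\end{proof}

The next proposition shows that exceptional tensors have nearly maximal rank and, for $m\ge5$, are not generic.

\begin{prop}\label{p:exc}
\begin{enumerate}[a)]
\item No tensor $A\in\mathcal A$ of rank at most $m-2$ is exceptional.
\item If $m\ge5$, there is a non-empty $GL(V)$-invariant Zariski open set $\mathcal U\subset\mathcal A\setminus\{0\}$ containing no exceptional tensor.
\end{enumerate}
\end{prop}

\begin{proof}
For $Z\ne0$, the linear map $W\mapsto A(\cdot,Z,W)$ is defined on $V/\mathbb CZ$, which has dimension $m-1$. If $A$ has rank at most $m-2$, this map has a kernel. So $\mathcal Y_A=V$, which proves a).

For b), let $\mathcal S$ be the tautological bundle of $G=Gr(2,V)$ and write $\mathcal O_G(1)=\Lambda^2\mathcal S^*$. Each $A\in\mathcal A$ is a section of $V^*\otimes\mathcal O_G(1)$, whose zero locus $\mathcal N$ is the set of null planes. These sections generate the bundle. Indeed, $e^1\otimes(e^1\wedge e^2)$ belongs to $\mathcal A$ and takes the value $e^1$ on $e_1\wedge e_2$, and the orbit of $e^1$ under the stabilizer of this plane spans $V^*$.

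By Bertini's theorem, the sections transverse to zero form a non-empty Zariski open set $\mathcal U$. For $A\in\mathcal U$, the variety $\mathcal N$ is a smooth complete intersection of $m$ hyperplane sections of $G$. Its dimension is $m-4\ge1$, so it is connected. Hence $\mathcal N$ and $\mathcal Y_A$ are irreducible.

A quadratic form vanishing on $\mathcal Y_A$ gives a section of $S^2\mathcal S^*$ vanishing on $\mathcal N$. By the Koszul resolution of the ideal of $\mathcal N$, such a section is zero provided that
\begin{equation}\label{van}
H^{j-1}\big(G,S^2\mathcal S^*\otimes\mathcal O_G(-j)\big)=0,\qquad 1\le j\le m .
\end{equation}
The bundle in \eqref{van} has highest weight $(2-j,-j,0,\dots,0)$. By Bott's theorem \cite{Bo}, all its cohomology vanishes if the sum of this weight and $(m,m-1,\dots,1)$ has a repeated entry. The sum is
\[
(m+2-j,\ m-1-j,\ m-2,\ m-3,\ \dots,\ 1).
\]
For $1\le j\le m-2$ the second entry is repeated. For $j=m-1$ and $j=m$ the first entry is $3$ and $2$, respectively, and it is repeated because $m\ge5$. This proves \eqref{van}, so $\mathcal Y_A$ lies on no quadric.
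\end{proof}

\begin{cor}
Let $M$ satisfy the assumptions of Theorem~\ref{t:main}.
\begin{enumerate}[a)]
\item If the image of the Nijenhuis tensor has real codimension at least four at every point, then $M$ is K\"ahler and locally complex hyperbolic.
\item If $m\ge5$, there is no point of $M$ at which $A$ belongs to $\mathcal U$.
\end{enumerate}
\end{cor}

\begin{proof}
Part a) follows from Theorem~\ref{t:nij} and Proposition~\ref{p:exc}~a). If $A\in\mathcal U$ at some point, the same holds on a connected neighborhood. Theorem~\ref{t:nij} gives $A=0$ there, which is impossible since $0\notin\mathcal U$.
\end{proof}

In dimension eight a generic tensor has exactly two null planes and is therefore exceptional. Theorem~\ref{t:main} applies to all exceptional tensors, but we do not know whether any of them occurs on a manifold satisfying \eqref{pinch}.

\end{document}
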